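\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}

\title{On the number of long runs of quadratic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Let $S(h)$ be the largest number of disjoint segments of length $h$ on each of which the Legendre symbol modulo $p$ is constant. We prove that $S(h)\ll h^{-2}\sqrt p\,\log^2p$ for all $h$ outside $O(\log\log p)$ dyadic intervals. With an additional factor $\log\log p$ the estimate holds for every $h$ larger than a fixed power of $\log p$. When $h$ is a power of $p$, the first estimate saves three logarithms in a theorem of Shkredov. Any further saving in it would improve the Burgess bound for the longest run.
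}

\section{Introduction}

Throughout the paper $p$ is a large prime, $\cR\subset\F_p^*$ is the subgroup of squares and $\cN$ is its other coset. A \emph{segment} of length $h$ is a set $x+\{1,\dots,h\}\subseteq\F_p$, and a \emph{run} is a segment contained in $\cR$ or in $\cN$. Let $d(p)$ be the length of the longest run. Vinogradov's conjecture \cite{Vin} predicts that $d(p)=p^{o(1)}$, while the record is still the estimate of Burgess \cite{Bur} from 1963,
\begin{equation}\label{f:Burgess}
d(p)\ll p^{1/4}\log p\,.
\end{equation}
Recent progress on related questions leaves \eqref{f:Burgess} unchanged. The zero-free half-plane of \cite{OAI} applies to initial segments. The logarithm-free Burgess inequality of Kerr, Punch and Trudgian \cite{KPT} is trivial at this length. Cochrane's theorem \cite{Coc} on sumsets in $\cR$ gives the exponent $2/5$.

A finer problem is to count the runs of a given length. Denote by $S(h)$ the largest number of pairwise disjoint runs of length $h$. After the work of Friedlander and Iwaniec \cite{FI} and of Heath-Brown \cite{HB}, Shao \cite{Shao} showed that $S(h)\ll_{\eps,r}p^{1/2+1/(2r)+\eps}h^{-2}$ for $h\ge p^{1/(2r)}$. The strongest bound known to us is due to Shkredov \cite[Theorem 1]{Sh}. For $h>2\log p$ it reads
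\begin{equation}\label{f:Shkredov}
S(h)\ll\frac{\sqrt p\,\log^2p}{h^2}\cdot\log^2\Big(\frac{2h}{\log p}\Big)\cdot\min\Big\{\frac h{\log p},\,\log p\Big\}\,.
\end{equation}
If $h$ is a power of $p$, then the right-hand side is of order $h^{-2}\sqrt p\,\log^5p$.

One long run produces many short ones. Namely, $S(h)\gg(d(p)/h)^2$ for all $h\le d(p)$, see Remark \ref{r:opt}. Hence the first factor in \eqref{f:Shkredov} is the best bound one can hope for without improving \eqref{f:Burgess}. Our main result reaches this bound at all but very few of the $\asymp\log p$ dyadic scales.

\begin{theorem}\label{t:main}
For all positive integers $h$ outside a union of $O(\log\log p)$ intervals $[2^i,2^{i+1})$ one has
\begin{equation}\label{f:main1}
S(h)\ll\frac{\sqrt p\,\log^2p}{h^2}\,.
\end{equation}
There is an absolute constant $C$ such that for every $h\ge\log^Cp$
\begin{equation}\label{f:main2}
S(h)\ll\frac{\sqrt p\,\log^2p\cdot\log\log p}{h^2}\,.
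\end{equation}
Finally,
\begin{equation}\label{f:main3}
\sum_{h\ge\log p}hS(h)\ll\sqrt p\,\log^3p\,.
\end{equation}
\end{theorem}

One can take $C=1002$, and we have not tried to lower this value. Each of \eqref{f:main1} and \eqref{f:main3} implies \eqref{f:Burgess}. For the sum in \eqref{f:main3}, estimate \eqref{f:Shkredov} gives only $\sqrt p\,\log^6p$. The middle factor of \eqref{f:Shkredov} disappears for every $h$, and all these bounds hold for the other sets treated in \cite[Theorem 1]{Sh} as well, see Corollary \ref{c:sets}.

We deduce Theorem \ref{t:main} from a comparison between long and short runs, which is valid for any character. Let $S_\chi(h)$ be the largest number of disjoint segments of length $h$ on each of which $\chi$ is constant.

\begin{theorem}\label{t:general}
Let $\chi$ be a non-trivial multiplicative character of $\F_p$. Put $k=4\lceil\log p\rceil$ and
\begin{equation}\label{def:A}
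A=\Big\{x\in\F_p\,:\,\Big|\sum_{j=1}^k\chi(x+j)\Big|\ge k-\tfrac12\Big\}\,,\qquad K=k|A|\,.
\end{equation}
Then
\begin{equation}\label{f:gen1}
\sum_{h\ge4k}hS_\chi(h)\ll K\log p\,.
\end{equation}
Moreover, there are numbers $c_i\ge0$ with $\sum_ic_i\ll\log\log p$ such that
\begin{equation}\label{f:gen2}
h^2S_\chi(h)\ll(1+c_i)K\qquad\text{for }h\in[2^i,2^{i+1}),\quad h\ge\log^{1002}p\,.
\end{equation}
\end{theorem}

The Weil bound gives $K\ll\sqrt p\,\log^2p$, and any better bound for $K$ would pass directly to $S_\chi(h)$.

Like the earlier arguments, ours starts from the observation of Burgess that dividing a run by $a$ produces $a$ shorter runs. The logarithms in \eqref{f:Shkredov} are lost because only primes $a$ are used and because the resulting runs may coincide. We allow composite $a$ and find the reason for the coincidences: almost always the two runs involved come from one longer segment on which $\chi$ is nearly constant (Proposition \ref{p:key}). It is then enough to divide the maximal such segments, and for them there are almost no coincidences.

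Several ingredients come from earlier work. Lemmas \ref{l:average} and \ref{l:energy} use the fact that a non-zero frequency has few prime divisors, as in \cite{BKS} and \cite{Sh}. Lemma \ref{l:energy} is essentially the energy estimate of \cite{Shao} and \cite{Sh}. The combination of the large sieve with walks in a graph of approximate relations $q\theta\approx q'\theta'$ is inspired by Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}. Three-dimensional lattices were applied to the present problem in \cite{HB}.

Section \ref{sec:def} contains the notation and the results we quote. In Section \ref{sec:proof} we derive both theorems from Proposition \ref{p:key}, which is proved in Section \ref{sec:comb}. The last section describes what remains open.

\section{Definitions}\label{sec:def}

Logarithms are binary, $L=\log p$, and $[n]=\{1,\dots,n\}$. Implied constants are absolute. The letter $q$, with or without indices, denotes a prime. A set is identified with its indicator function. We fix a non-trivial character $\chi$, with $\chi(0)=0$, and keep the notation \eqref{def:A}.

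Put $e(x)=e^{2\pi ix/p}$ and $\widehat f(\xi)=\sum_xf(x)e(-x\xi)$. Frequencies $\xi$ are regarded as integers in $(-p/2,p/2)$. For real $H\ge1$ let $m=\lfloor p/(4H)\rfloor$ and
\[
F_H(x)=\frac1{p(m+1)}\Big|\sum_{\xi=0}^me(\xi x)\Big|^2\,.
\]
This Fej\'er kernel is non-negative and satisfies
\begin{equation}\label{f:Fejer}
F_H(j)\ge\frac1{8H}\ \text{ for }|j|\le H\,,\qquad|\widehat F_H|\le1\,,\qquad\widehat F_H(\xi)=0\ \text{ for }|\xi|>\frac p{4H}\,.
\end{equation}

Our parameters are
\[
\eps=L^{-4}\,,\qquad\kappa=L^{-14}\,,\qquad z=\text{the power of two in }[L^{1000},2L^{1000})\,.
\]
Let $\cP(Q)$ be the set of primes in $(Q,2Q]$. Let $\cD$ be the set of positive integers, including $1$, all of whose prime factors exceed $z$.

For $x\in\F_p$ and real $n>0$ put
\[
\beta(x,n)=\frac1n\Big|\sum_{1\le j\le n}\chi(x+j)\Big|\,.
\]
The sum is at most $p/2$ in modulus, so $\beta(x,n)\ge1-\eps$ forces $n<p$. For real $H\ge4k$ define
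\[
X(H)=\{x\,:\,\beta(x,n)\ge1-\eps\text{ for some }n\in[H,2H]\}\,,\qquad W(H)=X(H)+\{j\in\Z\,:\,|j|\le H\}\,.
\]

It is convenient to treat all lengths at once. Let $\Omega=\F_p\times[2k,\infty)$ and let $\mu$ be the product of the counting and the Lebesgue measures. We call $n$ the \emph{length} of $\omega=(x,n)$. For a positive integer $a$ write $a\omega=(ax,an)$ and $a^{-1}\cE=\{\omega\in\Omega:a\omega\in\cE\}$. Then
\begin{equation}\label{f:scale}
\mu(a^{-1}\cE)=a^{-1}\mu\big(\{(x,n)\in\cE\,:\,n\ge2ka\}\big)\le a^{-1}\mu(\cE)\qquad(a<p)\,.
\end{equation}
We apply this only to sets $\cE$ whose points have length less than $p$, so that $a^{-1}\cE$ is empty for $a\ge p$. Finally, put
\[
\cU=\{(x,n)\in\Omega\,:\,n>2kz,\ \beta(x,n)\ge1-\eps\}\,.
\]

We quote four classical results.

\smallskip
\emph{The Weil bound} \cite[Lemma 12.8]{IK} gives
\[
\sum_x\Big|\sum_{j=1}^k\chi(x+j)\Big|^{2r}\le(2rk)^rp+2rk^{2r}\sqrt p\,.
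\]
Taking $r=k/4$, we get
\begin{equation}\label{f:Weil}
|A|\ll L\sqrt p\,,\qquad K\ll L^2\sqrt p\,.
\end{equation}
Another standard consequence is that $x+[m]$ is a run for $O(p2^{-m}+m\sqrt p)$ values of $x$.

\smallskip
\emph{The large sieve} \cite[Chapter 7]{IK}. If $|\gamma_i|\le1$ and $I$ is an interval of length at most $N$, $N\ge1$, then
\begin{equation}\label{f:LS}
\sum_{q\le Q}q\sum_{r\bmod q}\Big|\sum_{i\in I,\ i\equiv r\,(q)}\gamma_i-\frac1q\sum_{i\in I}\gamma_i\Big|^2\ll(N+Q^2)N\,.
\end{equation}

\emph{Integers without small prime factors} \cite[Chapter III.6]{Ten}. Uniformly in $Y\ge z$,
\begin{equation}\label{f:rough}
\sum_{a\in\cD,\ Y\le a\le2Y}\frac1a\asymp\frac1{\log z}\,.
\end{equation}

\emph{Blichfeldt's inequality} \cite{Bl}. If a symmetric convex body $B\subset\mathbb R^d$, $d\le3$, contains $d$ linearly independent points of a lattice $\Gamma$, then
\begin{equation}\label{f:Bl}
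|B\cap\Gamma|\ll\operatorname{vol}(B)/\det\Gamma\,.
\end{equation}

\section{The proof of the main result}\label{sec:proof}

We begin with an estimate in which all scales are summed.

\begin{lemma}\label{l:average}
Let $H_0\ge4k$ be real and let $H$ run over $H_0,2H_0,4H_0,\dots$. Then
\begin{equation}\label{f:average}
\sum_HH|W(H)|\ll KL\,.
\end{equation}
Also, for real $n\ge4k$ and any positive integer $a\le n/(2k)$, $a<p$, one has
\begin{equation}\label{f:fail}
|\{x\,:\,\beta(x,n)\ge1-\eps,\ x/a\notin A\}|\ll\frac K{nL^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta(x,n)\ge1-\eps$ and $a\le n/(2k)$. For a suitable $\zeta$ with $|\zeta|=1$ the non-negative numbers $D(l)=1-\operatorname{Re}\zeta\chi(x+l)$ satisfy $\sum_{1\le l\le n}D(l)\le\eps n$. If $(x+j)/a\notin A$, then $\sum_{i=1}^kD(j+ia)>1/2$ by multiplicativity. Summing over $j$, we obtain
\begin{equation}\label{f:local}
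|\{0\le j\le n/2\,:\,(x+j)/a\notin A\}|\le2k\eps n\le n/4\,.
\end{equation}

Let $q\in\cP(H/(4k))$. By \eqref{f:Fejer} and \eqref{f:local}, the convolution of $F_H$ with the function $y\mapsto A(y/q)$ is $\gg1$ at every point of $W(H)$. The Parseval identity gives
\[
|W(H)|\ll\frac1p\sum_{|\xi|\le p/(4H)}|\widehat A(q\xi)|^2\le\frac{|A|^2}p+\frac1p\sum_{0<|\lambda|<p/2,\ q\mid\lambda}|\widehat A(\lambda)|^2\,.
\]
More precisely, we use here the kernel $F_{2H}$ in place of $F_H$, because the points $x+j$ in \eqref{f:local} lie within distance $2H$ of the given point of $W(H)$. Its frequencies lie in the stated range.

We have $|A|^2/p\ll L^2$, whereas $|W(H)|\ge H$ unless $W(H)$ is empty. So the term $|A|^2/p$ can be dropped if $H\ge L^3$. For the smaller $H$ it contributes $O(L^3|A|^2/p)=O(K)$ to \eqref{f:average}. Now multiply by $\log q$ and sum over $q$ and $H$. By Chebyshev's estimate the sum of $\log q$ over $\cP(H/(4k))$ is $\asymp H/k$. These sets of primes are disjoint, and $\sum_{q\mid\lambda}\log q\le L$. Therefore
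\[
\sum_HH|W(H)|\ll K+\frac{kL}p\sum_\lambda|\widehat A(\lambda)|^2\ll KL\,.
\]

To get \eqref{f:fail}, cover the set $\{x:\beta(x,n)\ge1-\eps\}$ greedily by segments $\{x+j:0\le j\le n/2\}$ which start at its points. They lie in $W(n)$, so $O(|W(n)|/n)$ of them suffice. By \eqref{f:local} and \eqref{f:average} the left-hand side of \eqref{f:fail} is $\ll k\eps|W(n)|\ll K/(nL^2)$.
\end{proof}

We record some consequences of \eqref{f:average}. First, $\mu(\cU)\ll KL$. Next, $|W(H)|\ll KL/H$ for each real $H\ge4k$, so $X(H)$ is empty for $H>p^{1/3}$. Lastly, cut $\{0,\dots,p-1\}$ into consecutive segments of $\lfloor H\rfloor$ elements, the last one possibly shorter. Those which meet $X(H)$ will be called the \emph{$H$-blocks}. They lie in $W(H)$, and hence
\begin{equation}\label{f:blocks}
\text{the number of $H$-blocks is }O(KL/H^2)\,.
\end{equation}

\begin{lemma}\label{l:energy}
For any measurable set $\cE\subseteq\Omega$ one has
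\[
\sum_{q>z}\mu(\cE\cap q^{-1}\cU)\ll L^3\sqrt{K\mu(\cE)}\,.
\]
\end{lemma}

\begin{proof}
Fix $n\ge2k$ and a power of two $Q\ge z$ with $H=nQ\le p^{1/3}$. Let $\nu(x)$ be the number of $q\in\cP(Q)$ such that $(qx,qn)\in\cU$. Put $W=W(H)$ and $\varphi=F_H*W$. Then $\varphi\gg1$ on $X(H)$, so $\nu(x)\ll\sum_{q\in\cP(Q)}\varphi(qx)$.

The frequencies of $\varphi(qx)$ are the integers $q\xi$ with $|\xi|\le p/(4H)$, and they lie in $(-p/2,p/2)$. A non-zero one arises from at most $L$ primes $q$. By the Parseval identity and the Cauchy--Schwarz inequality,
\[
\sum_x\nu^2(x)\ll\frac{Q^2|W|^2}p+LQ|W|\ll\frac{KL^2}n\,.
\]
Now apply the Cauchy--Schwarz inequality on $\F_p\times[2k,p]$. We see that the primes of $\cP(Q)$ contribute $O(\sqrt{KL^3\mu(\cE)})$. There are at most $L$ values of $Q$.
\end{proof}

The next result is the main point of the paper.

\begin{proposition}\label{p:key}
Let $\cE_1$ be the set of $\omega\in\Omega$ of length greater than $2kz$ such that for some prime $q>z$
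\[
q\omega\in\cU\,,\qquad|\beta(q\omega)-\beta(\omega)|>\kappa\,.
\]
Let $\cE_2$ be the set of $\omega\in\Omega$ such that for some distinct primes $q_1,q_2>z$
\begin{equation}\label{def:E2}
q_i\omega\in\cU\,,\qquad|\beta(q_1q_2\omega)-\beta(q_i\omega)|>\kappa\qquad\text{for both }i=1,2\,.
\end{equation}
Then $\mu(\cE_1)+\mu(\cE_2)\ll KL^{-9}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $4k\le H\le h<2H$, where $H$ is an integer. If $\chi$ is constant on $x+[h]$, then $x+[H]\subseteq W(H)$. Thus $HS_\chi(h)\le|W(H)|$, and \eqref{f:gen1} follows from \eqref{f:average}. In the proof of \eqref{f:gen2} we may therefore assume that $K>0$.

\smallskip
\emph{Step 1. Maximal points.}
By averaging we find $\tau\in[1-\eps,1-\eps/2]$ such that the set $\cE_3=\{\omega\in\cU:\tau\le\beta(\omega)\le\tau+\kappa\}$ has measure at most $2\kappa\eps^{-1}\mu(\cU)\ll KL^{-9}$. Put
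\[
\cA=\{\omega\in\cU\,:\,\beta(\omega)\ge\tau\}\,,\qquad\cM=\{\omega\in\cA\,:\,q\omega\notin\cA\text{ for all }q>z\}\,,
\]
\[
\cB=\bigcup_{a\in\cD}a^{-1}(\cE_1\cup\cE_2\cup\cE_3)\,.
\]
Proposition \ref{p:key} and \eqref{f:scale} give $\mu(\cB)\ll KL^{-8}$.

Take $\omega\in\Omega\setminus\cB$ and let $\cI=\{1\}\cup\{a\in\cD:a\omega\in\cA\}$. No point $a\omega$ with $a\in\cD$ belongs to $\cE_1\cup\cE_2\cup\cE_3$. In particular, $\beta(a\omega)>\tau+\kappa$ for $a\in\cI\setminus\{1\}$. The definitions of $\cE_1$ and $\cE_2$ now show, respectively, that
\begin{itemize}
\item[(a)] every divisor of an element of $\cI$ belongs to $\cI$;
\item[(b)] if $bq_1,bq_2\in\cI$ and $q_1\ne q_2$, then $bq_1q_2\in\cI$.
\end{itemize}
Suppose that $a\in\cD$ and $a\omega\in\cM$. We claim that every $b\in\cI$ divides $a$. Otherwise put $g=\gcd(a,b)$ and take a prime $q\mid b/g$. Then $a/g=q_1\cdots q_s$ with all $q_i\ne q$, and $gq\in\cI$ by (a). Using (a) and (b), we get $gqq_1\cdots q_i\in\cI$ by induction on $i$. So $aq\in\cI$, contrary to $a\omega\in\cM$. The claim implies that
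\begin{equation}\label{f:unique}
\text{for }\omega\notin\cB\text{ there is at most one }a\in\cD\text{ with }a\omega\in\cM\,.
\end{equation}

\emph{Step 2. The measure of $\cM$.}
Let $r(\omega)$ be the number of $a\in\cD$ with $a\omega\in\cM$, and let $\Omega_0=\F_p\times[2k,4k]$. We show that
\begin{equation}\label{f:sigma}
\sigma:=\int_{\Omega_0}r\,d\mu\ll K\,.
\end{equation}
By \eqref{f:fail}, the points $(x,n)$ with $x\notin A$ contribute
\[
\ll\sum_{1<a<p}\int_{2k}^{4k}\frac K{anL^2}\,dn\ll K\,.
\]
By \eqref{f:unique}, the points $(x,n)\notin\cB$ with $x\in A$ contribute at most $2k|A|=2K$.

It remains to consider $\omega\in\cB$. Let $a\omega\in\cM$ and let $c$ be the largest divisor of $a$ with $c\omega\in\cB$. If $c\ne a$, choose a prime $q\mid a/c$. Then $cq\omega\notin\cB$. All points $bcq\omega$ with $b\mid a/(cq)$ have length greater than $2kz$ and avoid $\cE_1\cup\cE_3$. Descending from $a\omega$ one prime at a time, we see that $cq\omega\in\cA$. Moreover, by \eqref{f:unique} the number $a$ is determined by $\omega$, $c$ and $q$. Consequently,
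\[
r(\omega)\le\sum_{c<p}\cB(c\omega)+\sum_{c<p}\ \sum_{q>z}\cB(c\omega)\,\cU(qc\omega)\,.
\]
By \eqref{f:scale} and Lemma \ref{l:energy}, the integral of the right-hand side is $\ll L\mu(\cB)+L^4\sqrt{K\mu(\cB)}\ll K$. This proves \eqref{f:sigma}.

Let $\cM_*$ consist of the points of $\cM$ of length at least $4kz$. By \eqref{f:scale} and \eqref{f:rough},
\[
\sigma=\int_{\cM}\ \sum_{a\in\cD,\ n/(4k)\le a\le n/(2k)}\frac1a\ d\mu(x,n)\gg\frac{\mu(\cM_*)}{\log z}\,.
\]
Hence
\begin{equation}\label{f:M}
\mu(\cM_*)\ll K\log z\ll K\log\log p\,.
\end{equation}

\emph{Step 3. A single scale.}
Let $\Omega^{(i)}$ be the set of points of $\Omega$ with length in $[2^{i-2},2^{i-1})$, and put $c_i=\mu(\cM_*\cap\Omega^{(i)})/K$. Then $\sum_ic_i\ll\log\log p$ by \eqref{f:M}.

Let $h\in[2^i,2^{i+1})$ and $h\ge L^{1002}$, so that $H:=2^{i-2}\ge4kz$. The lengths in $\cA$ are bounded. So for each $\omega\in\cA\cap\Omega^{(i)}$ there is $a\in\cD$ with $a\omega\in\cM_*$. Either $a=1$ or $a>z$, and \eqref{f:rough}, \eqref{f:M} give
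\[
\mu(\cA\cap\Omega^{(i)})\le c_iK+\int_{\cM_*}\ \sum_{\substack{a\in\cD,\ a>z\\ n/(2H)\le a\le n/H}}\frac1a\ d\mu(x,n)\ll(1+c_i)K\,.
\]
If $\chi$ is constant on $y+[h]$, then $\beta(x,n)\ge1-1/H\ge\tau$ for all $x\in y+[H]$ and $n\in[H,2H)$. Therefore $H^2S_\chi(h)\le\mu(\cA\cap\Omega^{(i)})$, and \eqref{f:gen2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:general} to the Legendre symbol and use \eqref{f:Weil}. This gives \eqref{f:main2} at once. It gives \eqref{f:main1} unless $c_i>1$ or $2^i<L^{1002}$, and there are $O(\log\log p)$ such $i$.

A run of length $h$ contains at least $h/2$ runs of length $\lceil h/2\rceil$. By the Weil bound,
\begin{equation}\label{f:short}
S(h)\ll p2^{-h/2}+\sqrt p\,.
\end{equation}
So the terms with $L\le h<4k$ contribute $O(L^2\sqrt p)$ to \eqref{f:main3}. The other terms are covered by \eqref{f:gen1}.
\end{proof}

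For $G\subseteq\F_p$ let $S^G(h)$ be the largest number of disjoint segments of length $h$ in $G$. Following \cite{Sh}, let $\cQ_{a,a+1}$ and $\cQ'_{a,a+1}$ be the sets of $x$ for which $(x+a+1)/(x+a)$ belongs to $\cR$ and to $\cN$, respectively.

\begin{corollary}\label{c:sets}
For every $h\ge\log p$ one has
\begin{equation}\label{f:allh}
S(h)\ll\frac{\sqrt p\,\log^2p}{h^2}\cdot\min\Big\{\frac h{\log p},\,\log p\Big\}\,.
\end{equation}
In this estimate and in Theorem \ref{t:main} one can replace $S(h)$ by any of the quantities
\[
S^{\cR}(h)\,,\quad S^{\cN}(h)\,,\quad S^{\cQ_{a,a+1}}(h)\,,\quad S^{\cQ'_{a,a+1}}(2h)\,,\quad h^{-1}|\cR\cap(\cR-1)\cap\dots\cap(\cR-h)|\,.
\]
\end{corollary}

\begin{proof}
Cutting runs into pieces of length $\lceil L\rceil$ and using \eqref{f:short}, we get $S(h)\ll L\sqrt p/h$. Since $S$ is non-increasing, \eqref{f:main3} gives $S(h)\ll L^3\sqrt p/h^2$ for $h\ge2L$. This proves \eqref{f:allh}.

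Each of the five quantities is at most $2S(h)$. This is clear for the first two. If $x+[h]\subseteq\cQ_{a,a+1}$, then $x+a+[h]$ is a run. If $x+[2h]\subseteq\cQ'_{a,a+1}$, then $(x+a)/2+[h]$ is a run. In both cases disjoint segments give disjoint runs. Finally, a given run of length $h$ meets fewer than $2h$ runs of length $h$, so there are at most $2hS(h)$ such runs.
\end{proof}

\begin{remark}\label{r:opt}
Let us recall the argument of Burgess \cite{Bur} (see also \cite{McG}) which shows that
\begin{equation}\label{f:lower}
S(h)\gg(d/h)^2\qquad\text{for }h\le d=d(p)\,.
\end{equation}
Let $N+[d]$ be a run and $Q=\lfloor d/h\rfloor$. For $a\le Q$ and $t\in\Z$ the integers of the interval $\big((N+tp)/a,\,(N+tp+d)/a\big]$ form a run of length at least $h$. Choose coprime $b,c$ with $1\le b\le2Q$ and $|bN/p-c|\le1/(2Q)$. If the intervals of $(a,t)$ and $(a',t')$ meet, then
\[
|a'(c+bt)-a(c+bt')|\le2Q^2d/p+1/2<1\,.
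\]
So the pairs with $\gcd(a,c+bt)=1$ give disjoint intervals. Reducing modulo $p$, we obtain $S(h)\ge\sum_{a\le Q}\phi(a)\gg Q^2$, where $\phi$ is Euler's function.

By \eqref{f:lower}, replacing $O$ with $o$ in \eqref{f:main3}, or in \eqref{f:main1} for a single $h\le p^{1/4}$, would give $d(p)=o(p^{1/4}\log p)$.
\end{remark}

\section{Combinatorial considerations}\label{sec:comb}

In this section we prove Proposition \ref{p:key}. The first lemma says that passing to a residue class rarely changes $\beta$.

\begin{lemma}\label{l:sieve}
Let $y\in\F_p$, $z\le Q<p/2$ and $N\ge zQ$. Call a pair $(q,\,r\bmod q)$ with $q\in\cP(Q)$ \emph{bad for $(y,N)$} if
\[
\big|\beta(y+j,n)-\beta\big((y+j)/q,\,n/q\big)\big|>\kappa
\]
for some integer $j\equiv r\pmod q$ with $0\le j\le2N$ and some $n\in[N,4N]$. Then there are $O(\kappa^{-4}Q^2/z)$ bad pairs.
\end{lemma}

\begin{proof}
Put $\gamma_i=\chi(y+i)$ and let $\Delta(I)$ be the expression inside the absolute value in \eqref{f:LS}. By multiplicativity,
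\[
\beta\big((y+j)/q,\,n/q\big)=\frac qn\Big|\sum_{i\in(j,j+n],\ i\equiv j\,(q)}\gamma_i\Big|\,.
\]
So for a bad pair $|\Delta((j,j+n])|>\kappa N/q$. Move both endpoints to the nearest multiples of $\kappa N/16$. This changes $\Delta$ by at most $\kappa N/(8q)+4\le\kappa N/(2q)$. Hence $|\Delta(I)|\ge\kappa N/(4Q)$ for one of $O(\kappa^{-2})$ fixed intervals $I$ of length at most $5N$. By \eqref{f:LS} each interval accounts for $O(\kappa^{-2}Q(1+Q^2/N))=O(\kappa^{-2}Q^2/z)$ pairs.
\end{proof}

The second lemma turns many approximate linear relations into exact ones.

\begin{lemma}\label{l:lattice}
There is an absolute constant $C_1$ with the following property. Let $\theta,\theta'\in\mathbb R$ and $0<\rho<1/2$. Let $\cT$ be a set of $T\ge\max\{2,C_1U^2\rho\}$ integer triples $(u,v,w)$ such that
\[
1\le u,v\le U\,,\qquad\gcd(u,v)=1\,,\qquad|u\theta-v\theta'+w|\le\rho\,.
\]
Then there are integers $\alpha,\alpha',m$ with $\gcd(\alpha,\alpha',m)=1$ such that $u\alpha-v\alpha'+wm=0$ on $\cT$ and
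\[
1\le m\ll U^2/T\,,\qquad|m\theta-\alpha|,\ |m\theta'-\alpha'|\ll U\rho/T\,.
\]
\end{lemma}

\begin{proof}
The triples lie in a symmetric convex body of volume $8U^2\rho$. By \eqref{f:Bl} they do not span $\mathbb R^3$ if $C_1$ is large. Since $\rho<1/2$, their projections $(u,v)$ are distinct, and so pairwise non-proportional. Hence $\cT$ spans a plane $u\alpha-v\alpha'+wm=0$ with $\gcd(\alpha,\alpha',m)=1$ and $m\ge1$. The projections belong to the lattice $u\alpha\equiv v\alpha'\pmod m$, whose determinant is $m$.

Choose two projections $f_1,f_2$ for which $\delta=|\det(f_1,f_2)|$ is largest. Then all projections lie in the parallelogram $[-1,1]f_1+[-1,1]f_2$, and \eqref{f:Bl} gives $Tm\ll\delta\le U^2$. On $\cT$ we have $|u(m\theta-\alpha)-v(m\theta'-\alpha')|\le m\rho$. Applying Cramer's rule to $f_1$ and $f_2$, we see that $|m\theta-\alpha|$ and $|m\theta'-\alpha'|$ are at most $2Um\rho/\delta\ll U\rho/T$.
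\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
We start with $\cE_1$. Let $Q\ge z$ and $N$ be powers of two. Consider those $\omega\in\cE_1$ for which $q\in\cP(Q)$ and $q\omega$ has length in $[N,2N]$. If they exist, then $N\ge zQ$. We have $q\omega=(y+j,n)$, where $y$ is the first point of an $N$-block, $0\le j\le N$, and the pair $(q,\,j\bmod q)$ is bad for $(y,N)$. Each bad pair gives $O(N/Q)$ values of $j$. By \eqref{f:scale}, \eqref{f:blocks} and Lemma \ref{l:sieve}, these $\omega$ have measure
\[
\ll\frac{KL}{N^2}\cdot\frac{Q^2}{\kappa^4z}\cdot\frac NQ\cdot\frac NQ=\frac{KL}{\kappa^4z}\,.
\]
There are $O(L^2)$ pairs $(Q,N)$, and so $\mu(\cE_1)\ll KL^{-9}$.

We turn to $\cE_2$. Fix $n\in[2k,p]$ and powers of two $Q_1\ge Q_2\ge z$. Let $E$ be the set of $x\in\{0,\dots,p-1\}$ such that $\omega=(x,n)$ satisfies \eqref{def:E2} with some distinct $q_i\in\cP(Q_i)$. It is enough to prove that
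\begin{equation}\label{f:E}
|E|\le\frac K{nL^{12}}\,,
\end{equation}
because we can then integrate over $n$ and sum over $O(L^2)$ pairs $(Q_1,Q_2)$. Suppose that \eqref{f:E} fails. For each $x\in E$ fix suitable primes $q_1(x)$ and $q_2(x)$, and put $H=nQ_1$.

\smallskip
\emph{Step 1. A graph.}
Choose $E'\subseteq E$ with $|E'|\gg|E|/n$ whose elements differ by more than $n$. Consider the bipartite multigraph whose vertices on side $i$ are the $nQ_i$-blocks. Its edges are the elements $x\in E'$, and $x$ joins the blocks containing $q_1(x)x$ and $q_2(x)x$ modulo $p$. Let $V_i$ be the number of vertices on side $i$. Delete, one by one, vertices whose current degree is below $|E'|/(2V_i)$. Fewer than $|E'|$ edges are lost. By \eqref{f:blocks} we are left with a non-empty graph in which all degrees on side $i$ are at least $Q_i^2/L^{14}$. The number $V$ of its vertices on side $1$ satisfies
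\begin{equation}\label{f:V}
1\le V\le L^4\sqrt p/H^2\,.
\end{equation}
In particular, $H\le L^2p^{1/4}$.

We denote a vertex by the first point $y$ of its block. Let $x$ be an edge at a vertex $y$ on side $i$, and let $q=q_i(x)$. Then in the integers
\begin{equation}\label{f:digit}
qx=y+r+tp\,,\qquad0\le r\le nQ_i\,,\qquad0\le t<q\,.
\end{equation}
Call $q$ the \emph{prime} and $t$ the \emph{digit} of $x$ at $y$. Since $0\le x-(y+tp)/q\le n$, an edge at $y$ is determined by its prime and its digit. It is therefore also determined by $q$ and $r\bmod q$.

We claim that a given prime $q'$ is one of $q_1(x),q_2(x)$ for only
\begin{equation}\label{f:spread}
O(\kappa^{-4}Q_i^2/z)
\end{equation}
edges $x$ at $y$. There are at most $2Q_i$ edges with $q=q'$. Suppose that $q'$ is the prime at the other end of $x$, and put $N=nQ_1Q_2$. We have $qq'\omega=(q'y+q'r,\,qq'n)$. By \eqref{def:E2} the values of $\beta$ at $qq'\omega$ and at $q'\omega$ differ by more than $\kappa$. So the pair $(q,\,q'r\bmod q)$ is bad for $(q'y,N)$. This pair determines the edge, and Lemma \ref{l:sieve} gives \eqref{f:spread}.

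\smallskip
\emph{Step 2. Walks and affine maps.}
Let $l$ be the least positive integer such that $R:=(Q_1Q_2)^l\ge p^{1/3}/H$, and put $\Lambda=L^l$. Since $z^2\le Q_1Q_2\le H^2$, we have
\begin{equation}\label{f:R}
p^{1/3}/H\le R\le p^{1/3}H\le p\,,\qquad\Lambda\le p^{1/2000}\,,\qquad4l\le L\,.
\end{equation}
Consider walks with $2l$ edges and vertices $y_0,\dots,y_{2l}$, where $y_0$ is on side $1$. Let $a_j,s_j$ be the prime and the digit of the $j$th edge at $y_{j-1}$, and let $b_j,t_j$ be its prime and digit at $y_j$. Call the walk \emph{admissible} if the $4l$ primes $a_j,b_j$ are distinct. By \eqref{f:spread}, at a vertex on side $i$ at least $Q_i^2/L^{15}$ edges avoid all primes used before. So each vertex on side $1$ is the start of at least $R^2\Lambda^{-30}$ admissible walks.

Put $\theta_j=y_j/p$. By \eqref{f:digit},
\[
\Big|\theta_j-\frac{b_j}{a_j}(\theta_{j-1}+s_j)+t_j\Big|\le\frac{b_jn}p\,.
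\]
To compose these relations, put $(u_0,v_0,w_0)=(1,1,0)$ and
\begin{equation}\label{f:rec}
u_j=b_ju_{j-1}\,,\qquad v_j=a_jv_{j-1}\,,\qquad w_j=b_j(w_{j-1}+s_jv_{j-1})-t_jv_j\,.
\end{equation}
The primes $b_{j-1}$ and $a_j$ belong to the same set $\cP(Q_i)$, so $b_{j-1}\le2a_j$. By induction,
\[
|\theta_j-(u_j\theta_0+w_j)/v_j|\le(2^j-1)b_jn/p\,.
\]
We call $(u,v,w)=(u_{2l},v_{2l},w_{2l})$ the \emph{triple} of the walk. For an admissible walk $\gcd(u,v)=1$ and $u,v\le4^lR$, and thus
\begin{equation}\label{f:triple}
u,v\le U:=\Lambda R\,,\qquad|u\theta_0-v\theta_{2l}+w|\le\rho:=UH/p\,.
\end{equation}
Here $\rho<1/2$ by \eqref{f:V} and \eqref{f:R}. The reversed walk gives the inverse affine map, so its triple is $(v,u,-w)$.

Reducing \eqref{f:rec} modulo $a_j$, we get
\[
u_{j-1}w\equiv u\,(w_{j-1}+s_jv_{j-1})\pmod{a_j}\,.
\]
For an admissible walk $u$ and $v_{j-1}$ are invertible modulo $a_j$, so this congruence determines $s_j$. We have proved the following property of admissible walks from a given vertex.
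\begin{itemize}
\item[$(*)$] The $j$th edge is determined by the preceding edges, the prime $a_j$ and the residue $wu^{-1}\bmod a_j$.
\end{itemize}
The number $v$ determines the primes $a_j$ up to their order. Hence at most $(2l)!\le\Lambda^2$ admissible walks from a given vertex have the same triple.

\smallskip
\emph{Step 3. Many walks are special.}
Call a pair $(y_0,y_{2l})$ \emph{popular} if at least $R^2\Lambda^{-30}/(2V)$ admissible walks join it. At least $VR^2\Lambda^{-30}/2$ admissible walks join popular pairs. A popular pair gives $T\ge R^2\Lambda^{-32}/(2V)$ distinct triples which satisfy \eqref{f:triple}. Put $M=\Lambda^{39}\sqrt p/H^2$. By \eqref{f:V} and \eqref{f:R},
\[
\frac{U^2}T\le\frac{2M}\Lambda\,,\qquad T\ge\frac{R^2}M\ge p^{1/6}\Lambda^{-39}\,,\qquad\frac{U^2\rho}T\le M\rho\le\Lambda^{40}p^{-1/6}\,.
\]
So Lemma \ref{l:lattice} applies. It gives $\alpha,\alpha',m$ such that $u\alpha-v\alpha'+wm=0$ for all these triples, and
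\[
1\le m\le M\,,\qquad|m\theta_0-\alpha|,\ |m\theta_{2l}-\alpha'|\le MH/p\,.
\]
The numbers $\gcd(\alpha,m)$ and $\gcd(\alpha',m)$ are coprime divisors of $m$, so one of them is at most $\sqrt M$.

Call an admissible walk \emph{special} if there are integers $\alpha,m$ with
\begin{equation}\label{f:special1}
1\le m\le M\,,\qquad|m\theta_0-\alpha|\le MH/p\,,\qquad\gcd(\alpha,m)\le\sqrt M\,,
\end{equation}
\begin{equation}\label{f:special2}
u\alpha+wm\equiv0\pmod v\,.
\end{equation}
We have shown that if an admissible walk joins a popular pair, then it or its reverse is special. Consequently some vertex $y_0$ is the start of at least $R^2\Lambda^{-30}/4$ special walks.

\smallskip
\emph{Step 4. Few walks are special.}
Fix this $y_0$. The parallelogram $|m|\le M$, $|m\theta_0-\alpha|\le MH/p$ has area $4M^2H/p\le\Lambda^{78}$. By \eqref{f:Bl} it contains $O(\Lambda^{78})$ primitive integer vectors. So $O(\Lambda^{78}\sqrt M)$ pairs $(\alpha,m)$ satisfy \eqref{f:special1}.

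Fix one of them, and count edge by edge the admissible walks which satisfy \eqref{f:special2}. Let $y_{j-1}$ be on side $i$. If $a_j\nmid m$, then $wu^{-1}\equiv-\alpha m^{-1}\pmod{a_j}$, and by $(*)$ the prime $a_j$ determines the $j$th edge. This leaves at most $Q_i$ choices. At most $L$ primes divide $m$, and each of them leaves at most $2Q_i$ choices. So there are at most $L^2Q_i$ choices for the edge, and at most $\Lambda^4R$ for the walk.

Comparing this with Step 3, we obtain $R^2\Lambda^{-30}\ll\Lambda^{82}R\sqrt M$. Hence
\[
R\ll\Lambda^{132}p^{1/4}/H\le p^{0.316}/H\,,
\]
which contradicts \eqref{f:R}. This proves \eqref{f:E} and the proposition.
\end{proof}

\section{Concluding remarks}

We have not improved \eqref{f:Burgess}. Nor have we proved \eqref{f:main1} for every $h\ge\log p$. At the exceptional scales we lose a factor $\log\log p$ if $h\ge\log^Cp$, and for smaller $h$ we have only \eqref{f:main3} and \eqref{f:allh}.

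The following example suggests that exceptional scales cannot be avoided by comparing long and short progressions alone. Let $T_h(G)$ be the number of arithmetic progressions of length $h$ with non-zero difference in a set $G$. By multiplicativity, $T_h(\cR)$ is $(p-1)/2$ times the number of runs of length $h$. So for the Legendre symbol Theorem \ref{t:general} says that
\begin{equation}\label{f:mono}
hT_h(G)\ll kT_k(G)
\end{equation}
for $G=\cR$ and all $h$ outside a few scales. For general sets of integers and $h\ge k$, inequality \eqref{f:mono} is false.

Indeed, let $Y$ be large, let $D$ be the set of squarefree integers in $(Y,2Y]$, and now let $k$ be the product of all primes up to $2Y$. For $N$ large in terms of $Y$ put
\[
G=\{x\in[N]\,:\,\gcd(x,m)=1\text{ for some }m\in D\}\,,\qquad h=\lfloor N/(4Y)\rfloor\,.
\]
The differences $m\in D$ give $T_h(G)\gg N\sum_{m\in D}\phi(m)/m\gg N^2/h$. Suppose that $n$ has no divisor in $D$. A progression of length $k$ with difference $n$ has a term divisible by all primes $q\le2Y$ with $q\nmid n$, and this term is not in $G$. Hence $T_k(G)\ll\eta(Y)N^2/k$, where $\eta(Y)$ is the density of the integers with a divisor in $(Y,2Y]$. By a theorem of Erd\H{o}s \cite{Erd}, $\eta(Y)\to0$ as $Y\to\infty$.

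\end{document}
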